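\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ind}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{\textbf{Frozen percolation on weighted graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study frozen percolation with lightning on an arbitrary weighted graph with $N$ vertices, where both the initial edge probabilities and the edge arrival rates depend on the pair of vertices. If the mean degree is bounded and the lightning rate is in the critical range, then the surviving set differs in $o(N)$ vertices from an independent random set whose marginals solve a deterministic flow equation. The critical range is an isoperimetric condition, which reduces to $1/N\ll\lambda\ll1$ on the complete graph and cannot be weakened in general. This extends Yeo's hydrodynamic limit, for finitely many types and equal arrival rates, to all integrable kernels, including reducible and supercritical ones, and to sparse base graphs such as the hypercube. The flow is unique for every integrable kernel, but not for every kernel. With finitely many types, the surviving proportions always converge as time tends to infinity, but the limit need not be positive. This settles a conjecture of Federico and R\'ath.
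\end{abstract}

\section{Introduction}

In \emph{frozen percolation}, the edges of a base graph open one after another, and open components are removed once they become large. The model goes back to Aldous \cite{Aldous}, who constructed it on the binary tree. In the mean-field version of R\'ath \cite{Rath}, each edge of the complete graph on $[N]=\{1,\dots,N\}$ opens at rate $1/N$, each vertex is struck by lightning at rate $\lambda$, and a strike removes the whole component of the vertex. When $1/N\ll\lambda\ll1$, the graph becomes critical and then stays critical, which is an instance of self-organised criticality.

Yeo \cite{Yeo} started this process from an inhomogeneous random graph with finitely many vertex types, whose kernel is either subcritical, or critical and strictly positive. His main theorem is a hydrodynamic limit for the proportions of surviving vertices of each type. The proof needs all edges to arrive at the same rate, and the case of type-dependent rates was left open.

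Here we allow arbitrary rates and assume no type structure. Let $A=(a_{vw})$ and $B=(b_{vw})$ be symmetric non-negative $N\times N$ matrices with zero diagonal, and let $\lambda_v>0$ for $v\in[N]$. All vertices are initially \emph{alive}, and the graph $\G(t)$ on the alive vertices evolves as follows:
\begin{itemize}
\item each pair $\{v,w\}$ is joined in $\G(0)$ with probability $1-e^{-a_{vw}}$, independently;
\item a missing edge between alive vertices $v$ and $w$ arrives at rate $b_{vw}$;
\item each alive vertex $v$ is struck at rate $\lambda_v$, and its component is then \emph{frozen}, that is, permanently deleted.
\end{itemize}
We write $\V_t$ for the set of alive vertices at time $t$, and $\eta_t$ for its indicator function.

To describe the limit, let $(S,\mu)$ be a measure space with $\mu(S)\le1$, and write $\av f=\int f\dd\mu$ and $\av{f,g}=\av{fg}$. A \emph{kernel} is a symmetric measurable function $K:S^2\to[0,\infty)$. It acts by $Kf(x)=\int K(x,y)f(y)\dd\mu(y)$, and it is \emph{integrable} if $\av{K1}<\infty$. We regard the matrix $A$ as the kernel $Na_{vw}$ on $[N]$ with the uniform probability measure, so that $Af(v)=\sum_wa_{vw}f(w)$, and likewise for $B$. Functions are identified up to null sets. Throughout, $K_t:=A+tB$.

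\begin{definition}\label{def:flow}
A \emph{frozen percolation flow} with kernels $(A,B)$ is a family of measurable functions $\pi_t:S\to(0,1]$, non-increasing in $t\ge0$, such that for every $t$,
\begin{align}
-\log\pi_t&=A(1-\pi_t)+\int_0^tB(\pi_s-\pi_t)\dd s,\label{eq:flow}\\
\av{f,K_tf}&\le\av{f^2/\pi_t}\quad\text{for all measurable }f\ge0.\label{eq:sub}
\end{align}
\end{definition}

\begin{theorem}\label{thm:flow}
For any integrable kernels $A$ and $B$, there is a unique frozen percolation flow. It satisfies
\begin{equation}\label{eq:holder}
\nm{\pi_t-\pi_s}_3^3\le6\av{B1}\,|t-s|,
\end{equation}
and $1-\pi_0$ is the maximal solution of $z=1-e^{-Az}$.
\end{theorem}

\begin{theorem}\label{thm:time}
If $S$ is finite, then for all $A$ and $B$ the function $\pi_t/\av{\pi_t}$ converges as $t\to\infty$. The limit may vanish at some types, even if $A=0$ and $B$ is strictly positive.
\end{theorem}

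For the main theorem we take a sequence of processes indexed by $N$, and usually drop $N$ from the notation. Let
\[
\Lambda(m):=\max_{\mathcal P}\frac1N\sum_{C\in\mathcal P}\sum_{v,w\in C}(a_{vw}+b_{vw}),
\]
where $\mathcal P$ ranges over the partitions of $[N]$ into parts of size at most $m$. With $\lambda_{\min}=\min_v\lambda_v$, we say that the lightning rates satisfy the \emph{critical scaling} if, as $N\to\infty$,
\begin{equation}\label{eq:scaling}
\av\lambda\to0\qquad\text{and}\qquad\Lambda(L/\lambda_{\min})\to0\ \text{ for every }L<\infty.
\end{equation}
A constant rate $\lambda$ satisfies \eqref{eq:scaling} whenever $\max_{v,w}(a_{vw}+b_{vw})\ll\lambda\ll1$. In R\'ath's model, \eqref{eq:scaling} is exactly $1/N\ll\lambda\ll1$.

\begin{theorem}\label{thm:main}
Suppose that $\frac1N\sum_{v,w}(a_{vw}+b_{vw})$ is bounded and that \eqref{eq:scaling} holds. Let $\pi^N$ be the flow on $[N]$ with kernels $(A,B)$. Then the process can be coupled with \emph{independent} random variables $\zeta_v\in[0,\infty]$, $v\in[N]$, with $\Prob(\zeta_v>t)=\pi^N_t(v)$, so that for all $0<\tau<T<\infty$,
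\[
\sup_{\tau\le t\le T}\ \frac1N\#\big\{v:\eta_t(v)\ne\ind\{\zeta_v>t\}\big\}\ \stackrel{\Prob}{\longrightarrow}\ 0.
\]
If $\av{\pi^N_0}\to1$, then one may take $\tau=0$.
\end{theorem}

Time zero has to be excluded in general, since a giant component of $\G(0)$ is frozen at a time which is $o(1)$ but positive.

When the weights have a limit, so does the process. We view the kernel $Na_{vw}$ as a step function $A^N$ on $[0,1]^2$, define $B^N$ likewise, and use the cut norm $\nm K_\square=\sup_{|f|,|g|\le1}|\av{f,Kg}|$.

\begin{corollary}\label{cor:kernel}
Suppose that $A^N$ and $B^N$ converge in cut norm to integrable kernels $A$ and $B$ on $[0,1]$, with flow $\pi$. Suppose that $N\lambda_{\min}\to\infty$ and $\av\lambda\to0$. Then for bounded measurable $f$ and $0<\tau<T<\infty$,
\[
\sup_{\tau\le t\le T}\Big|\int_0^1f(x)\big(\eta_t(\lceil Nx\rceil)-\pi_t(x)\big)\dd x\Big|\ \stackrel{\Prob}{\longrightarrow}\ 0.
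\]
If $A$ has norm at most $1$ on $L^2$, then one may take $\tau=0$.
\end{corollary}

The main theorem of \cite{Yeo} is the case where $B\equiv1$ and $A$ is a step function satisfying his hypotheses; see Section~\ref{sec:finite}. Theorem~\ref{thm:main} also covers sparse base graphs.

\begin{corollary}\label{cor:regular}
Take any sequence of $d$-regular graphs with $d\to\infty$. Start with no open edges, open each edge at rate $1/d$, and use a constant lightning rate $\lambda\ll1$. Then $|\V_t|/N\to\min(1,1/t)$ in probability, uniformly on bounded time intervals, in each of the following cases:
\begin{itemize}
\item the graphs are arbitrary and $\lambda\gg1/d$;
\item the graphs are hypercubes and $\lambda=e^{-o(d)}$;
\item the second adjacency eigenvalue is $o(d)$ and $\lambda\gg1/N$.
\end{itemize}
\end{corollary}

\subsection{Background}

\subsubsection{Mean-field frozen percolation}

When all edges arrive at the same rate, the component sizes form a Markov process. R\'ath \cite{Rath} proved that it converges to the solution of Smoluchowski's equations with multiplicative kernel. Merle and Normand \cite{MN} did the same for freezing at a size threshold. Normand and Zambotti \cite{NZ} proved that these equations are well posed after gelation for general initial data. In \cite{Yeo}, these equations supply both the continuity of the limit and its uniqueness. Recently, R\'ath, Sz\H{o}ke and Yeo \cite{RSY} found the fluctuations on the complete graph when $(\log N)^{4/3}N^{-1/3}\ll\lambda\ll1$.

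With unequal rates, the component sizes are no longer Markov. Multitype coagulation equations with bilinear rates have been studied up to the gelation time \cite{HKS}, and in the Flory setting, where the gel continues to absorb mass \cite{HP}. We know of no earlier hydrodynamic limit for frozen percolation with unequal arrival rates.

\subsubsection{Inhomogeneous random graphs}

For $V\subseteq[N]$, let $G(V,K_t)$ be the random graph on $V$ whose edges are present independently with probabilities $1-\exp(-k^t_{vw})$, where $k^t_{vw}:=a_{vw}+tb_{vw}$. Bollob\'as, Janson and Riordan \cite{BJR} analysed such graphs by means of multitype Poisson branching processes, and \cite{BBCR,BJRcut} treat weights that converge in cut norm. By \cite[Theorem 6.1]{BJR}, the survival probability of the branching process with kernel $A$ is the maximal solution of $z=1-e^{-Az}$, and it vanishes exactly when $A$ has norm at most $1$ on $L^2$. So $\pi_0$ is the extinction probability.

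\subsubsection{Inhomogeneous frozen percolation}

Our probabilistic arguments start from the following proposition. Part (a) extends an observation of Yeo \cite{Yeo}, with the same proof. Part (b) adapts Sellke's construction of epidemics \cite{Sellke}. Martin and R\'ath \cite{MR} gave a related representation of the mean-field model by exponential variables.

\begin{prop}\label{prop:sellke}
(a) Given $(\eta_s)_{s\le t}$, the graph $\G(t)$ has the law of $G(\V_t,K_t)$.

(b) The process $\eta$ can be constructed from independent mean-one exponential variables $(X_v)_{v\in[N]}$ in such a way that
\begin{equation}\label{eq:sellke}
\eta_t=\ind\{X>u_t\},\qquad u_t:=t\lambda+A(1-\eta_t)+\int_0^tB(\eta_s-\eta_t)\dd s.
\end{equation}
Given $(\eta_s)_{s\le t}$, the variables $X_v-u_t(v)$, $v\in\V_t$, are independent mean-one exponentials.
\end{prop}

\subsection{Discussion}

\subsubsection{Motivating the flow}

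Ignoring direct strikes, a vertex survives until time $t$ if, for every vertex $w$ frozen by then, its edge to $w$ had not arrived when $w$ froze. This is the content of \eqref{eq:flow}. Condition \eqref{eq:sub} says that the operator $f\mapsto K_t(\pi_tf)$ has norm at most $1$ on $L^2(\pi_t\mu)$, so the alive graph is not supercritical.

In \cite{Yeo}, the limit is defined by a differential equation driven by a Perron--Frobenius eigenvector. We recover such an equation in Proposition~\ref{prop:finite}. On a general graph there is no uniform spectral gap, so the eigenvector is not stable under perturbation. We therefore work with \eqref{eq:flow} and \eqref{eq:sub} directly, and compare two solutions through a symmetrised relative entropy with a quadratic correction.

\subsubsection{The hypotheses}

Condition \eqref{eq:scaling} is inherited by smaller weights. For uniformly integrable degrees and a constant rate $\lambda\to0$, the next result shows that it is exactly the condition for the limit to hold on all weighted subgraphs.

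\begin{prop}\label{prop:converse}
Suppose that the degrees $(A+B)1$ are uniformly integrable, that $\lambda_v\equiv\lambda\to0$, and that \eqref{eq:scaling} fails. Then there are matrices $\tilde B\le A+B$ such that the conclusion of Theorem~\ref{thm:main} fails for the weights $(0,\tilde B)$.
\end{prop}

Integrability cannot be dropped from Theorem~\ref{thm:flow}.

\begin{prop}\label{prop:nonunique}
There is a kernel $B$ on a countable probability space, with $B1$ finite everywhere, such that $(0,B)$ has two distinct flows.
\end{prop}

We leave two questions open. A particular graph may tolerate smaller lightning rates than \eqref{eq:scaling} allows; an example to consider is the hypercube with $\lambda=2^{-d/2}$. We also do not know how far the bound on the mean degree in Theorem~\ref{thm:main} can be relaxed.

\subsubsection{Relation to other work}

{\bf Forest fires:} For the mean-field forest fire of R\'ath and T\'oth \cite{RT}, Crane, R\'ath and Yeo \cite{CRY} derived an eigenfunction-driven equation for the ages of the vertices, and Crane \cite{Crane} proved it well posed using Lipschitz bounds on the eigenfunction. There the type space is continuous, but edges arrive at a single rate.

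{\bf Limits in time:} For $B\equiv1$, Yeo \cite{Yeo} proved that the limit in Theorem~\ref{thm:time} exists and is positive. He records a conjecture of Federico and R\'ath that this statement fails for type-dependent arrival rates. Theorem~\ref{thm:time} confirms the conjecture, and shows that only positivity can fail.

{\bf Methods:} Comparing solutions by a relative entropy is a standard idea \cite{Dafermos}. The use of a small net of local fields to justify a mean-field approximation is familiar from \cite{CD,BM}, and we build our net by Maurey's sampling argument \cite{Pisier}. Vertices of very large degree are removed using the biting lemma \cite{BC}.

\subsection{Outline of paper}

Section~\ref{sec:sellke} proves Proposition~\ref{prop:sellke}. Section~\ref{sec:unique} proves a stability estimate for approximate flows, and deduces Theorem~\ref{thm:flow}. Section~\ref{sec:large} shows that lightning keeps the alive set nearly subcritical. In Section~\ref{sec:main} we show that $e^{-u_t}$ is an approximate flow, which gives Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:time} proves Theorem~\ref{thm:time}, and Section~\ref{sec:sharp} proves Propositions~\ref{prop:converse} and~\ref{prop:nonunique}. Two technical lemmas are deferred to Section~\ref{sec:tech}.

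\section{Proof of Proposition \ref{prop:sellke}}\label{sec:sellke}

(a) Give each pair $\{v,w\}$ an independent opening time, which exceeds $t$ with probability $\exp(-k^t_{vw})$. Together with the lightning clocks, these times determine the process. On the event $\{\V_t=V\}$, no component frozen by time $t$ meets $V$. Changing the opening times of pairs inside $V$ therefore affects neither this event nor $(\eta_s)_{s\le t}$. So these opening times keep their original joint law under the conditioning.

(b) Give each vertex $v$ a \emph{pressure} $u(v)$, which starts at zero and grows at rate $\lambda_v$. A vertex is \emph{marked} as soon as $u(v)\ge X_v$. When a vertex is marked at time $t$, we run an instantaneous \emph{avalanche}: while some marked vertex has not been discharged, take the first such vertex $w$ and \emph{discharge} it, by adding $k^t_{vw}$ to $u(v)$ for every $v$. Let $\eta_t$ indicate the unmarked vertices at time $t$, after any avalanche is complete. A vertex $w$ marked at time $s_w\le t$ has contributed $a_{vw}+s_wb_{vw}$ to $u(v)$, so \eqref{eq:sellke} holds.

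By lack of memory, at every stage and given the markings so far, the differences $X_v-u(v)$ at unmarked vertices are independent mean-one exponentials. Hence each unmarked $v$ starts an avalanche at rate $\lambda_v$, and discharging $w$ marks each unmarked $v$ independently with probability $1-\exp(-k^t_{vw})$. An avalanche is therefore distributed as the component of its first vertex in $G(\V_{t-},K_t)$. By (a), the alive set in frozen percolation has the same conditional jump rates and jump laws. So the two processes have the same law.\qed

\section{Uniqueness and existence of flows}\label{sec:unique}

\subsection{Approximate flows}

For $z\in[0,1]$, let
\[
\Psi(z):=z+(1-z)\log(1-z)=\sum_{n\ge2}\frac{z^n}{n(n-1)}.
\]
For an integrable kernel $K$ and a function $p:S\to(0,1]$, define the \emph{excess}
\[
\ex(K,p):=\sup_{z:S\to[0,1]}J_{K,p}(z)\ \ge0,\qquad J_{K,p}(z):=\av{pz,K(pz)}-2\av{p\Psi(z)}.
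\]
The following lemma is proved in Section~\ref{sec:varproof}.

\begin{lemma}\label{lem:var}
(a) We have $\ex(K,p)=0$ if and only if $\av{f,Kf}\le\av{f^2/p}$ for all $f\ge0$.

(b) The supremum is attained, and any maximiser $z$ satisfies $z=1-e^{-K(pz)}$ and $\ex(K,p(1-z))=0$.
\end{lemma}

\begin{lemma}\label{lem:coercive}
Let $p,q:S\to(0,1]$ have integrable logarithms, and put $\delta=p-q$ and $y=\log(p/q)$.

(a) If $q\le p$ and $z=\delta/p$, then $\av{\delta,y-z}\le3\av{\delta,y-K\delta}+3\ex(K,p)$.

(b) In general,
\[
\av{\delta,y-K\delta}\ge\tfrac16\nm\delta_3^3+2\av{\delta^+,K\delta^-}-\ex(K,p)-\ex(K,q).
\]
\end{lemma}

\begin{proof}
(a) Here $y=-\log(1-z)$, so
\[
zy-2\Psi(z)=\sum_{n\ge3}\frac{n-2}{n}\cdot\frac{z^n}{n-1}\ge\tfrac13z(y-z).
\]
Combine this with $\av{\delta,K\delta}\le2\av{p\Psi(z)}+\ex(K,p)$.

(b) In the setting of (a) we have $\delta(y-z)\ge\delta z^2/2\ge\delta^3/2$. Apply (a) to the pairs $(p,p\wedge q)$ and $(q,p\wedge q)$, add the results, and use
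\[
\av{\delta,K\delta}=\av{\delta^+,K\delta^+}+\av{\delta^-,K\delta^-}-2\av{\delta^+,K\delta^-}.\qedhere
\]
\end{proof}

Fix $T\ge2$, integrable kernels $A,B$, and a function $\alpha\in L^1$. A \emph{trajectory} is a non-increasing family $p_t:S\to(0,1]$, $t\in[0,T]$, with $\log p_t\in L^1$. Its \emph{residual} and \emph{error} are
\[
r^p_t:=\log p_t-K_tp_t+\alpha+\int_0^tBp_s\dd s,\qquad e^p(t):=\nm{r^p_t}_1+\ex(K_t,p_t).
\]
By monotonicity, $p$ and $\log p$ are continuous in $L^1$ outside a countable set of times, so $e^p$ is measurable. When $\alpha=A1$, Lemma~\ref{lem:var}(a) shows that \eqref{eq:flow} and \eqref{eq:sub} hold at time $t$ exactly when $e^p(t)=0$.

\subsection{The stability estimate}

Let $\omega(x):=\sup\{\av{f,B1}:0\le f\le1,\ \av f\le x\}$. This function is concave and non-decreasing, and $\omega(x)\to0$ as $x\to0$.

\begin{prop}\label{prop:stable}
Let $p$ and $q$ be trajectories, and put $e=e^p+e^q$. Suppose that $\av{B1}\le D$ and $\int_0^Te(t)\dd t\le\gamma$, where $0<\gamma\le1$. Then, with $C$ depending only on $D$ and $T$,
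\begin{align}
\int_0^T\nm{p_t-q_t}_1^3\dd t&\le C\big(\omega(\gamma^{1/12})+\gamma^{1/4}\big),\label{eq:stab1}\\
\nm{p_t-q_t}_1^3&\le6\int_0^T\omega(\nm{p_s-q_s}_1)\dd s+6e(t),\qquad t\in[0,T].\label{eq:stab2}
\end{align}
\end{prop}

In particular, for fixed $B$, if $\sup_te(t)\to0$ then $\sup_t\nm{p_t-q_t}_1\to0$.

\begin{proof}
Put $\delta_t=p_t-q_t$, and define
\[
W_t:=-\int_0^tB\delta_s\dd s=\log(p_t/q_t)-K_t\delta_t-r^p_t+r^q_t,\qquad\En_t:=\av{\delta_t,W_t}.
\]
We will show that $\En_t/t$ is nearly non-increasing.

\emph{Step 1: a lower bound.} Since $|\delta_t|\le1$, Lemma~\ref{lem:coercive}(b) gives
\[
\En_t+e(t)\ge\tfrac16\nm{\delta_t}_3^3+2\av{\delta_t^+,K_t\delta_t^-}.
\]
Also $-t\av{\delta_t,B\delta_t}\le2t\av{\delta_t^+,B\delta_t^-}\le2\av{\delta_t^+,K_t\delta_t^-}$. Hence
\begin{equation}\label{eq:lower}
\En_t+e(t)\ge\tfrac16\nm{\delta_t}_1^3\qquad\text{and}\qquad\En_t+e(t)\ge-t\av{\delta_t,B\delta_t}.
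\end{equation}
The first of these gives \eqref{eq:stab2}, because $\En_t\le\int_0^t\av{|\delta_s|,B1}\dd s$.

\emph{Step 2: one increment.} Let $t=s+h\le T$ with $0<h\le s$. Put $\Delta^p=p_s-p_t$ and $\Delta^q=q_s-q_t$. Then
\begin{equation}\label{eq:split}
\En_t-\En_s=-\av{\Delta^p,W_s}+\av{\Delta^q,W_s}+\av{\delta_t,W_t-W_s}.
\end{equation}
For the first term, let $z=\Delta^p/p_s$ and $y=\log(p_s/p_t)$. The definition of the residual gives
\begin{equation}\label{eq:incr}
y-K_s\Delta^p=\int_s^tB(p_x-p_t)\dd x+r^p_s-r^p_t,
\end{equation}
so that $\nm{y-K_s\Delta^p}_1\le\epsilon:=h\av{\Delta^p,B1}+\nm{r^p_s}_1+\nm{r^p_t}_1$. By the symmetry of $K_s$,
\[
-\av{\Delta^p,W_s}\le\av{\Delta^p\log(q_s/p_s)+y(p_s-q_s)}+\epsilon+\nm{r^p_s}_1+\nm{r^q_s}_1.
\]
With $\theta=q_s/p_s$, the integrand equals $p_s[z\log\theta+y(1-\theta)]$. It vanishes where $z=0$, and elsewhere
\[
z\log\theta+y(1-\theta)\le z\log\frac zy+y-z\le\frac{(y-z)^2}{y}\le z(y-z).
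\]
Here we first maximised over $\theta$, then used $\log x\le x-1$, and then used $y(1-z)\le z$. So the integral is at most $\av{\Delta^p,y-z}$, which is at most $3\epsilon+3\ex(K_s,p_s)$ by Lemma~\ref{lem:coercive}(a).

The second term of \eqref{eq:split} is the first with $p$ and $q$ exchanged. Writing $I=\av{\Delta^p+\Delta^q,B1}$, the two terms together are at most $4hI+6e(s)+4e(t)$.

For $x\in[s,t]$ we have $|\delta_x-\delta_s|\le\Delta^p+\Delta^q$. By \eqref{eq:lower}, the third term satisfies
\[
-\int_s^t\av{\delta_t,B\delta_x}\dd x\le-h\av{\delta_s,B\delta_s}+2hI\le\frac hs\big(\En_s+e(s)\big)+2hI.
\]
Altogether,
\begin{equation}\label{eq:onestep}
\frac{\En_t}t\le\frac{\En_s}s+\frac{6hI+7e(s)+4e(t)}t.
\end{equation}

\emph{Step 3: summing.} Take $\tau=\gamma^{1/4}$ and $h=\gamma^{1/2}$. For $t\in[\tau,T]$, let $s(t)$ be the point of $t-h\mathbb Z$ in $[\tau,\tau+h)$. Sum \eqref{eq:onestep} from $s(t)$ to $t$. The terms $I$ telescope, so
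\[
\frac{\En_t}t\le\frac{\En_{s(t)}}{s(t)}+\frac1\tau\Big(12hD+11\sum_{j\ge0:\ t-jh\ge\tau}e(t-jh)\Big).
\]
At most $T/h$ values of $j$ occur. Integrating over $t$ gives
\[
\int_\tau^T\frac{\En_t}t\dd t\le\frac Th\int_\tau^{\tau+h}\frac{|\En_s|}s\dd s+C\gamma^{1/4}.
\]
From its definition, $|\En_s|\le s\,\omega(\nm{\delta_s}_1)\le sD$. So \eqref{eq:lower} gives $\nm{\delta_s}_1^3\le12\tau D+6e(s)$ for $s\le\tau+h$. By Jensen's inequality and the concavity of $\omega$,
\[
\frac1h\int_\tau^{\tau+h}\frac{|\En_s|}s\dd s\le\omega\big((12\tau D+6\gamma/h)^{1/3}\big)\le C\omega(\gamma^{1/12}).
\]
Finally, by \eqref{eq:lower}, $\nm{\delta_t}_1^3\le6T(\En_t/t+e(t)/\tau)$ on $[\tau,T]$, while $\nm{\delta_t}_1\le1$ on $[0,\tau]$. This proves \eqref{eq:stab1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

Take $\alpha=A1$. Uniqueness follows from Proposition~\ref{prop:stable} with $e\equiv0$.

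For existence, fix $h>0$ and set $p^{(-1)}=1$. For $j\ge0$, let $p^{(j)}=p^{(j-1)}(1-z)$, where $z$ maximises $J_{K_{jh},p^{(j-1)}}$. By Lemma~\ref{lem:var}(b),
\[
-\log p^{(j)}=\sum_{i=0}^jK_{ih}\big(p^{(i-1)}-p^{(i)}\big)\qquad\text{and}\qquad\ex(K_{jh},p^{(j)})=0.
\]
The first identity says that the trajectory $p^h_t:=p^{(\lfloor t/h\rfloor)}$ satisfies \eqref{eq:flow} exactly. The second gives $\ex(K_t,p^h_t)\le h\av{B1}$. By Proposition~\ref{prop:stable}, as $h\to0$ the functions $p^h_t$ converge in $L^1$, locally uniformly in $t$, to a limit $\pi_t$.

Since $p^h_t\ge e^{-K_t1}$, the limit is positive. The kernels are integrable, so \eqref{eq:flow} passes to the limit by dominated convergence. So does the bound $J_{K_t,p^h_t}(z)\le h\av{B1}$ for each $z$. Thus $\pi$ is a flow.

For $s<t$ and $\Delta=\pi_s-\pi_t$, equation \eqref{eq:incr} gives $\log(\pi_s/\pi_t)-K_s\Delta\le(t-s)B\Delta$. Both $\pi_s$ and $\pi_t$ have zero excess for $K_s$, so Lemma~\ref{lem:coercive}(b) gives
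\begin{equation}\label{eq:modulus}
\nm\Delta_3^3\le6(t-s)\av{\Delta,B\Delta},
\end{equation}
and \eqref{eq:holder} follows.

By \eqref{eq:flow}, $1-\pi_0$ solves $z=1-e^{-Az}$. Let $1-q$ be another solution with values in $[0,1]$, and put $\delta=(\pi_0-q)^+$. Then $\log(\pi_0/q)=A(\pi_0-q)\le A\delta$. Lemma~\ref{lem:coercive}(a), applied to $(\pi_0,\pi_0\wedge q)$, gives $\delta=0$. So $1-\pi_0$ is maximal.\qed

\subsection{Finitely many types}\label{sec:finite}

\begin{prop}\label{prop:finite}
Let $S$ be finite, with every point of positive mass. Let $\rho_t$ be the Perron root of $f\mapsto K_t(\pi_tf)$. Then $\pi$ is Lipschitz in $t$, and
\begin{equation}\label{eq:diff}
\dot\pi_t/\pi_t=K_t\dot\pi_t\quad\text{for almost every }t.
\end{equation}
If $B\ne0$, there is $t_c<\infty$ such that $\pi_t=\pi_0$ for $t\le t_c$ and $\rho_t=1$ for $t\ge t_c$. If also $A+B$ is irreducible, and $\theta_t>0$ satisfies $\theta_t=K_t(\pi_t\theta_t)$, then
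\begin{equation}\label{eq:ode}
\dot\pi_t=-\frac{\av{\pi_t\theta_t,B(\pi_t\theta_t)}}{\av{\pi_t\theta_t^3}}\,\pi_t\theta_t,\qquad t>t_c.
\end{equation}
\end{prop}

\begin{proof}
On a finite space $\av{\Delta,B\Delta}\le C\nm\Delta_3^2$, so \eqref{eq:modulus} shows that $\pi$ is Lipschitz. Differentiating \eqref{eq:flow} gives \eqref{eq:diff}.

By \eqref{eq:sub}, $\rho_t\le1$. On each component of the open set $\{t:\rho_t<1\}$, equation \eqref{eq:diff} forces $\pi$ to be constant, so $\rho$ is non-decreasing there. Such a component must therefore contain $0$. It is bounded if $B\ne0$, and this gives $t_c$.

In the irreducible case, \eqref{eq:diff} gives $\dot\pi_t=-c_t\pi_t\theta_t$ for almost every $t>t_c$ and some scalar $c_t$. For such $t$, put $f=\pi_t\theta_t$. The function $s\mapsto\av{f,K_sf}-\av{f^2/\pi_s}$ is non-positive and vanishes at $s=t$. So its derivative at $t$, which is $\av{f,Bf}-c_t\av{\pi_t\theta_t^3}$, is zero. This proves \eqref{eq:ode} almost everywhere, and hence everywhere, since the right-hand side is continuous.
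\end{proof}

When $B\equiv1$ and $\pi_0=1$, the vector $(\mu(\{i\})\pi_t(i))_{i\in S}$ is therefore the type flow of \cite{Yeo}. Its total freezing rate is $\av{\pi_t\theta_t}^3/\av{\pi_t\theta_t^3}$, which has the same form as the burning rate found for forest fires in \cite{CRY}.

\section{Large components and subcriticality}\label{sec:large}

In this section and the next, we assume the hypotheses of Theorem~\ref{thm:main}, fix $T\ge2$, and use the construction of Proposition~\ref{prop:sellke}(b). Write $\deg:=(A+B)1$, and let $D$ be a bound for $\av\deg$.

\begin{lemma}\label{lem:large}
There are random variables $Q_t\ge0$ with $\int_0^T\E Q_t\dd t\to0$ such that, for every $t\le T$ and every $V\subseteq\V_t$,
\begin{equation}\label{eq:sets}
\av{\ind_V,K_t\ind_V}\le2\av{\ind_V,X-u_t}+Q_t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and run the following auxiliary procedure on $\V_t$, with thresholds $X_v-u_t(v)$ and with all pressures starting from zero. Mark the unmarked vertex of smallest label, run an avalanche with weights $k^t$, and repeat until every vertex is marked. The avalanches partition $\V_t$ into sets $C_1,C_2,\dots$. Put
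\[
Q_t:=\frac1N\sum_j\sum_{v,w\in C_j}k^t_{vw}.
\]
A vertex $v\in C_j$ is still unmarked after $C_1,\dots,C_{j-1}$ have been discharged. So its total weight to these sets is at most $X_v-u_t(v)$. Summing over $v\in V$ bounds the weight of the pairs in $V$ that lie in different avalanches, and \eqref{eq:sets} follows.

By lack of memory and Proposition~\ref{prop:sellke}, the partition $(C_j)$ has the law of the partition of $\G(t)$ into components. Components of size at most $m$ contribute at most $T\Lambda(m)$ to $Q_t$. A vertex in a larger component is frozen at rate at least $\lambda_{\min}m$, so the expected total time it spends in such components is at most $1/(\lambda_{\min}m)$. Hence
\[
\int_0^T\E Q_t\dd t\le T^2\Lambda(m)+\frac{TD}{\lambda_{\min}m}.
\]
Take $m=L/\lambda_{\min}$, let $N\to\infty$, and then let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

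Write $\pi=\pi^N$, and define
\[
p_t:=e^{-u_t},\qquad\bar\eta_t:=\ind\{e^{-X}<\pi_t\},\qquad\zeta_v:=\inf\{t\ge0:\bar\eta_t(v)=0\}.
\]
The $\zeta_v$ are independent with the required laws, and $\bar\eta_t(v)=\ind\{\zeta_v>t\}$. We must compare $\bar\eta_t$ with $\eta_t=\ind\{e^{-X}<p_t\}$. It is enough to show that every subsequence has a further subsequence along which the conclusion holds, so we pass to subsequences freely.

\subsection{Exceptional vertices and a uniform law of large numbers}

We first find a deterministic set $H$ of $o(N)$ vertices whose complement $U$ satisfies
\begin{equation}\label{eq:good}
\lim_{M\to\infty}\limsup_{N\to\infty}\av{\deg\,\ind\{\deg>M\}}_U=0,\qquad\max_{v,w\in U}(a_{vw}+b_{vw})\le\epsilon_N\to0.
\end{equation}
A subscript $U$ means that the integral is restricted to $U$, with each vertex still having mass $1/N$.

Along a subsequence, $\av{\deg\,\ind\{\deg\le M\}}$ has a limit $\ell(M)$ for every integer $M$, and $\ell(M)$ increases to some $\ell\le D$. If $M_N\to\infty$ slowly enough, then $\av{\deg\,\ind\{\deg\le M_N\}}\to\ell$. Putting the $o(N)$ vertices with $\deg>M_N$ into $H$ gives the first property.

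By \eqref{eq:scaling}, $\Lambda(2)\to0$. Let $\epsilon_N=\Lambda(2)^{1/2}+1/N$, and take a maximal matching among the pairs with $a_{vw}+b_{vw}>\epsilon_N$. It covers at most $N\Lambda(2)/\epsilon_N=o(N)$ vertices. Adding these to $H$ gives the second property.

Let $\U$ be the set of restrictions to $U$ of the functions
\[
c+t\lambda+A\sigma+B\sigma',\qquad c\in[0,1],\quad t\in[0,T],\quad\sigma,\sigma'\in[-2T,2T]^N.
\]
Write $\chi(u):=\ind\{X>u\}$. The next lemma, proved in Section~\ref{sec:llnproof}, allows us to average over $X$ even though $u_t$ depends on $X$.

\begin{lemma}\label{lem:lln}
As $N\to\infty$,
\[
\varepsilon:=\sup_{f,u\in\U}\big|\av{f,\chi(u)-e^{-u^+}}_U\big|\ \stackrel{\Prob}{\longrightarrow}\ 0.
\]
\end{lemma}

Taking $f=K\sigma$ with $|\sigma|\le1$, we see that for non-negative $u\in\U$, and for $K=B$ or $K=K_t$ with $t\le T$,
\begin{equation}\label{eq:llnK}
\nm{K\big(\ind_U(\chi(u)-e^{-u})\big)}_1\le\varepsilon.
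\end{equation}
By \eqref{eq:sellke}, we have $u_t\in\U$ and $\eta_t=\chi(u_t)$.

\subsection{The process is an approximate flow}

We regard $p$ and $\pi$ as trajectories on $U$, for the kernels $A,B$ restricted to $U^2$, and with $\alpha$ the restriction to $U$ of the full function $A1$. We claim that
\begin{equation}\label{eq:errors}
\int_0^Te^p(t)\dd t\stackrel{\Prob}{\longrightarrow}0\qquad\text{and}\qquad\int_0^Te^\pi(t)\dd t\to0.
\end{equation}

\subsubsection{The excess of $p$}

Fix $t$, and let $z$ maximise $J_{K_t,p_t}$ on $U$. Put $y=K_t(\ind_Up_tz)$, so that $z=1-e^{-y}$ on $U$ by Lemma~\ref{lem:var}(b). Note that $y$ and $u_t+\theta y$, for $\theta\in[0,1]$, belong to $\U$. Let
\[
V=\{v\in U:u_t(v)<X_v\le u_t(v)+y(v)\}\subseteq\V_t.
\]
On $U$ we have $\ind_V=\chi(u_t)-\chi(u_t+y)$ and $p_tz=e^{-u_t}-e^{-u_t-y}$. By \eqref{eq:llnK} and the symmetry of $K_t$,
\[
\big|\av{\ind_V,K_t\ind_V}-\av{p_tz,K_t(\ind_Up_tz)}_U\big|\le4\varepsilon.
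\]
Also, on $U$,
\begin{align*}
\ind_V\,(X-u_t)&=\int_0^1y\big(\chi(u_t+\theta y)-\chi(u_t+y)\big)\dd\theta,\\
p_t\Psi(z)&=\int_0^1y\big(e^{-u_t-\theta y}-e^{-u_t-y}\big)\dd\theta.
\end{align*}
So the integrals of these two functions over $U$ differ by at most $2\varepsilon$. Now \eqref{eq:sets} shows that the excess of $p_t$ on $U$ is at most $Q_t+8\varepsilon$.

\subsubsection{The exceptional vertices have little effect}

Let $g_t=K_t(\ind_H\eta_t)$, which belongs to $\U$. For $\theta\in(0,1]$, let $V'=\{v\in U:u_t(v)<X_v\le u_t(v)+\theta\}$. Applying \eqref{eq:sets} to $V'\cup(H\cap\V_t)$ gives
\[
\av{\ind_{V'},g_t}\le\theta\av{\ind_{V'}}+\av{\ind_H,X}+Q_t.
\]
By the definition of $\varepsilon$, it follows that
\[
(1-e^{-\theta})\av{p_t,g_t}_U\le\theta^2+\av{\ind_H,X}+Q_t+4\varepsilon.
\]
Since $\E\av{\ind_H,X}=|H|/N\to0$ and $\theta$ is arbitrary, $\int_0^T\av{p_t,g_t}_U\dd t\to0$ in probability.

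We have $p_t\ge e^{-T(\lambda+\deg)}$ and $g_t\le T\deg$. So for every $M$,
\[
\av{g_t}_U\le e^{TM}\av{p_t,g_t}_U+T\av{\deg\,\ind\{\lambda+\deg>M\}}_U.
\]
Now use \eqref{eq:good}, the fact that $\av\lambda\to0$, and the bound $B(\ind_H\eta_t)\le\min(\deg,g_t/t)$. We obtain
\begin{equation}\label{eq:hubs}
\int_0^T\av{g_t}_U\dd t\stackrel{\Prob}{\longrightarrow}0\qquad\text{and}\qquad\int_0^T\av{B(\ind_H\eta_t)}_U\dd t\stackrel{\Prob}{\longrightarrow}0.
\end{equation}
The same conclusions hold with $\pi$ in place of $\eta$. Indeed, the operator norm bound \eqref{eq:sub} gives $\av{\pi_t,K_t(\ind_H\pi_t)}\le(|H|/N)^{1/2}$, and we can argue as above using $\pi_t\ge e^{-T\deg}$.

\subsubsection{The residuals}

By \eqref{eq:sellke}, on $U$,
\[
r^p_t=-t\lambda+g_t-\int_0^tB(\ind_H\eta_s)\dd s+K_t\big(\ind_U(\eta_t-p_t)\big)-\int_0^tB\big(\ind_U(\eta_s-p_s)\big)\dd s.
\]
By \eqref{eq:scaling}, \eqref{eq:llnK} and \eqref{eq:hubs}, this tends to zero in $L^1([0,T]\times U)$, in probability. Together with the bound on the excess and Lemma~\ref{lem:large}, this proves the first half of \eqref{eq:errors}.

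The excess of $\pi_t$ on $U$ is zero, and its residual is $K_t(\ind_H\pi_t)-\int_0^tB(\ind_H\pi_s)\dd s$. So the second half follows from the version of \eqref{eq:hubs} for $\pi$.

\subsection{Completing the proof}

For the kernel $B$ restricted to $U^2$, we have $\omega(x)\le Mx+\av{\deg\,\ind\{\deg>M\}}_U$ for every $M$. So \eqref{eq:stab1}, \eqref{eq:good} and \eqref{eq:errors}, together with $|H|=o(N)$ and bounded convergence, give
\[
\int_0^T\E\nm{p_t-\pi_t}_1\dd t\to0.
\]
If $\eta_t(v)\ne\bar\eta_t(v)$, then the uniform variable $e^{-X_v}$ lies between $p_t(v)$ and $\pi_t(v)$. Hence, for every $\theta>0$,
\[
\E\nm{\eta_t-\bar\eta_t}_1\le\theta^{-1}\E\nm{p_t-\pi_t}_1+2\theta.
\]
Along a further subsequence, $\E\nm{\eta_t-\bar\eta_t}_1\to0$ for almost every $t\in[0,T]$. Call such times \emph{good}. Since $\eta_0=1$, time zero is good if $\av{\pi_0}\to1$.

For $s\le t\le s'$, monotonicity gives
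\[
\nm{\eta_t-\bar\eta_t}_1\le\nm{\eta_s-\bar\eta_s}_1+\nm{\eta_{s'}-\bar\eta_{s'}}_1+\av{\bar\eta_s-\bar\eta_{s'}}.
\]
The last term has variance at most $1/N$, and by \eqref{eq:holder} its mean is at most $(6D(s'-s))^{1/3}$. Applying this on arbitrarily fine finite grids of good times gives uniform convergence on $[\tau,T-1]$. Since $T$ was arbitrary, the theorem follows.\qed

\subsection{Proofs of the corollaries}

For any uniformly bounded deterministic functions $f$ on $[N]$, we have
\begin{equation}\label{eq:gc}
\sup_{t\le T}|\av{f,\bar\eta_t-\pi^N_t}|\stackrel{\Prob}{\longrightarrow}0.
\end{equation}
To see this, reduce to $f\ge0$, apply Chebyshev's inequality on a finite grid of times, and interpolate using monotonicity and \eqref{eq:holder}.

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
The mean degrees converge. To check \eqref{eq:scaling}, take a partition into parts of size at most $m=o(N)$. Merge the parts into at most $j$ groups, each of size at most $N/j+m$. The squares of these groups cover a subset of $[0,1]^2$ of measure at most $1/j+m/N$. Thus
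\[
\Lambda(m)\le\sup_{|F|\le1/j+m/N}\int_F(A+B)+j\nm{A^N+B^N-A-B}_\square.
\]
Letting $N\to\infty$ and then $j\to\infty$ gives $\Lambda(m)\to0$. So Theorem~\ref{thm:main} applies.

View $\pi^N$ as a step function on $[0,1]$. It is the flow for $(A^N,B^N)$, since averaging $f$ over each step preserves the left side of \eqref{eq:sub} and does not increase the right side. As a trajectory for $(A,B)$, it therefore has error at most $3\nm{A^N-A}_\square+3T\nm{B^N-B}_\square$. By Proposition~\ref{prop:stable}, $\sup_{t\le T}\nm{\pi^N_t-\pi_t}_1\to0$. If $A$ has norm at most $1$, then $\pi_0=1$, so $\av{\pi^N_0}\to1$. The result follows from \eqref{eq:gc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Here $A=0$, $B1=1$, and $B$ has norm $1$. So $\pi_t\equiv\min(1,1/t)$ satisfies \eqref{eq:flow} and \eqref{eq:sub}. For every $d$-regular graph, $\Lambda(m)\le m/d$. A set of $n$ vertices of the hypercube spans at most $\frac12n\log_2n$ edges \cite{Harper}, so there $\Lambda(m)\le(\log_2m)/d$. If the second eigenvalue of $B$ is at most $\sigma$, where $\sigma\ge0$, then $\Lambda(m)\le m/N+\sigma$. So \eqref{eq:scaling} holds in each case, and we apply Theorem~\ref{thm:main} and \eqref{eq:gc}.
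\end{proof}

\section{Limits in time}\label{sec:time}

We prove Theorem~\ref{thm:time}. We may assume that every type has positive mass. Put $\psi_i(t)=(\mu(\{i\})\pi_t(i))^{1/2}$. Testing \eqref{eq:sub} on functions supported on $\{i,j\}$ gives
\begin{equation}\label{eq:entry}
tB(i,j)\psi_i(t)\psi_j(t)\le1.
\end{equation}
The function $\pi_t$ decreases to a limit. If this limit is non-zero, then $\pi_t/\av{\pi_t}$ converges. So assume that $\pi_t\to0$. Constants below may depend on $A$, $B$ and $\mu$.

\emph{The order of $\pi_t$.} Let $Z_t=\av{\pi_t}-\frac12\av{\pi_t,K_t\pi_t}$. By \eqref{eq:sub} and \eqref{eq:diff},
\[
\tfrac12\av{\pi_t}\le Z_t\le\av{\pi_t}\qquad\text{and}\qquad\dot Z_t=-\tfrac12\av{\pi_t,B\pi_t}.
\]
By \eqref{eq:entry}, $|\dot Z_t|\le C/t^2$, so $Z_t\le C/t$. Also $|\dot Z_t|\le CZ_t^2$, so $Z_t\ge c/t$ for $t\ge1$. Thus $w:=t\pi_t$ satisfies $c\le\av w\le C$ for $t\ge1$. It remains to show that $w$ converges.

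\emph{A Lyapunov function.} Primes denote derivatives in $s=\log t$. Put
\[
F(w)=\av w-\tfrac12\av{w,Bw},\qquad R=\av{w(1-Bw)^2}^{1/2}.
\]
Then $tZ_t=F(w)+O(1/t)$ and $(tZ_t)'=\av{w,1-Bw}+O(1/t)$. By \eqref{eq:sub}, the self-adjoint operator $Pg=B(wg)$ on $L^2(w\mu)$ has norm at most $1$. So $(I-P)^2\le2(I-P)$, and applying this to the constant function $1$ gives $R^2\le2\av{w,1-Bw}$. Hence, for a large constant $C_1$, the bounded function $Y=tZ_t-C_1/t$ satisfies
\[
Y'\ge\tfrac12R^2+1/t.
\]
It increases strictly to a limit $F_\infty$, and $F(w)\to F_\infty$.

We use the gradient inequality of \L ojasiewicz \cite{Loj}: if $\Phi$ is real analytic near $x_0$, then $|\Phi-\Phi(x_0)|^\theta\le C|\nabla\Phi|$ near $x_0$, for some $\theta\in[\frac12,1)$ and $C<\infty$. Apply it to the polynomial $\Phi(x)=F(x^2)$, whose gradient at $x=\sqrt w$ has length comparable to $R$. By compactness, a single pair $\theta,C$ works near the set of limit points of $\sqrt w$. So for large $t$,
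\[
(F_\infty-Y)^\theta\le C(R+t^{-1/2})\le C\sqrt{Y'}.
\]
Therefore $R\le C\sqrt{Y'}\le CY'(F_\infty-Y)^{-\theta}$, and $\int^\infty R\dd s<\infty$.

\emph{Convergence.} By \eqref{eq:flow},
\[
\xi:=we^{-K_t\pi_t}=t\exp\Big(-A1-\int_0^tB\pi_x\dd x\Big).
\]
So $\xi'=\xi(1-Bw)$. Since $\xi\le w\le C$, we have $|\xi'|\le CR$, and $\xi$ converges.

As $K_t\pi_t=Bw+O(1/t)$, any two limit points $w_1,w_2$ of $w$ satisfy $w_1e^{-Bw_1}=w_2e^{-Bw_2}$. They therefore have the same support, and on it $\log(w_1/w_2)=B(w_1-w_2)$. Take $M\ge\max(w_1\vee w_2)$. By \eqref{eq:sub} in the limit, $\ex(MB,w_i/M)=0$ on this support for $i=1,2$. Lemma~\ref{lem:coercive}(b) now gives $w_1=w_2$. So $w$ converges to a non-zero limit, and $\pi_t/\av{\pi_t}=w/\av w$ converges.

\emph{Failure of positivity.} Let $S=\{1,2\}$, $A=0$ and $B(i,j)=ij$. By \eqref{eq:flow}, $\pi_t(2)=\pi_t(1)^2$. By \eqref{eq:entry}, $\pi_t\to0$. So the limiting proportion of type $2$ is zero.\qed

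Positivity also fails in the bipartite case, where $A=0$, $B(1,2)=1$ and $B(1,1)=B(2,2)=0$. Proposition~\ref{prop:finite} shows that $\psi_1-\psi_2$ is constant and that $t\psi_1\psi_2=1$ for $t\ge t_c$. If the two types have masses $\mu_1>\mu_2$, then a mass $(\sqrt{\mu_1}-\sqrt{\mu_2})^2$ of type $1$ is never frozen by the flow.

\section{Sharpness of the hypotheses}\label{sec:sharp}

\subsection{Proof of Proposition \ref{prop:converse}}

Along a subsequence, $\Lambda(L/\lambda)\ge3c$ for some $L$ and some $c>0$. The quantity in Theorem~\ref{thm:main} is bounded, so it is enough to rule out its convergence in mean. We write $\bar\eta_t(v)=\ind\{\zeta_v>t\}$.

Suppose first that for some $\epsilon>0$ and infinitely many $N$, the pairs with $a_{vw}+b_{vw}\ge\epsilon$ contain a matching of at least $\epsilon N$ pairs. Let $\tilde B$ equal $\epsilon$ on this matching and zero elsewhere. The flow at matched vertices is $\min(1,1/(\epsilon t))$. At $t=2/\epsilon$ we thus have $\E\av{1-\bar\eta_t}\ge\epsilon$, whereas $\E\av{1-\eta_t}\le2\lambda t\to0$. So the conclusion fails.

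Otherwise, by taking maximal matchings, we find $\epsilon_N\to0$ and a set of $o(N)$ vertices meeting every pair of weight at least $\epsilon_N$. Let $\tilde B$ be obtained from $A+B$ by deleting the weights at these vertices, the weights at vertices of degree above $M$, and the weights between different parts of a partition attaining $\Lambda(L/\lambda)$. By uniform integrability, we can fix $M$ so that $\av{\tilde B1}\ge c$ for large $N$. If the conclusion held, the independence of the $\zeta_v$ would give, for each $t>0$,
\[
\E\nm{\tilde B(\eta_t-\pi_t)}_1\le M\,\E\nm{\eta_t-\bar\eta_t}_1+\sqrt{M\epsilon_N}\to0.
\]
But each part avoids lightning until time $t$ with probability at least $e^{-Lt}$. So, by \eqref{eq:sub}, the left side is at least
\[
e^{-Lt}\av{\tilde B(1-\pi_t)}\ge\tfrac12e^{-Lt}\big(\av{\tilde B1}-\av{\pi_t,\tilde B\pi_t}\big)\ge\tfrac12e^{-Lt}(c-1/t).
\]
Taking $t=2/c$ gives a contradiction.\qed

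\subsection{Proof of Proposition \ref{prop:nonunique}}

Let $S$ be the rooted tree in which every vertex has three children. Give a vertex $i$ at depth $n$ the mass $m_i^2$, where $m_i=2^{-n-1}$. The total mass is $1$. Put $\epsilon=1/20$.

List the vertices in order of non-decreasing depth, and set $s_o=1$ for the root $o$. For each later vertex $j$, choose $t_j>0$ smaller than all the earlier $s_i$, and set
\[
\beta_j=\frac1{\epsilon^2m_j^2t_j},\qquad s_j=\frac\epsilon{\beta_j}<t_j.
\]
The intervals $[s_j,t_j]$ are disjoint. Let $B(i,j)=B(j,i)=\beta_j$ when $i$ is the parent of $j$, and let $B$ vanish on all other pairs. Then $B1$ is finite everywhere.

Consider the flow for $A=0$ and for $B$ restricted to depths at most $n$. This is a flow with finitely many types. Put $\psi_i=m_i\sqrt{\pi_t(i)}$, so that $\psi_i(0)=m_i$. By \eqref{eq:diff} and \eqref{eq:entry},
\[
|\dot\psi_i|=\sum_jc_{ij}|\dot\psi_j|,\qquad c_{ij}:=tB(i,j)\psi_i\psi_j\le1,
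\]
where the sum is over the neighbours of $i$ at depth at most $n$. If $j$ is a child of $i$, then $c_{ij}\le\epsilon$ for $t\le s_j$. Call $i$ \emph{empty} if $\psi_i(s_i)\le\epsilon m_i$. Call it \emph{full} if the sum of $\int_0^\infty c_{ij}|\dot\psi_j|\dd t$ over its children $j$ is at most $3\epsilon m_i$. Vertices at depth $n$ are full.

\emph{If all children of $i$ are empty, then $i$ is full.} Each child $j$ contributes at most $\epsilon m_j$ before time $s_j$, and at most $\psi_j(s_j)\le\epsilon m_j$ afterwards. The total is at most $6\epsilon m_j=3\epsilon m_i$.

\emph{If all children of $i$ are full, then $i$ is empty.} Suppose not, and let $j$ be a child. Then $\psi_i(t_j)>\epsilon m_i$, so $c_{ij}(t_j)\le1$ gives $\psi_j(t_j)\le\epsilon m_j$. Accounting for the decrease of $\psi_j$ on $[0,t_j]$,
\[
(1-\epsilon)m_j\le3\epsilon m_j+\epsilon m_i+\psi_i(s_j)-\psi_i(t_j).
\]
So $\psi_i$ drops by at least $(1-6\epsilon)m_j=0.35\,m_i$ on each of three disjoint intervals. This is impossible.

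Hence $\psi_o(1)\ge(1-3\epsilon)m_o$ when $n$ is even, and $\psi_o(1)\le\epsilon m_o$ when $n$ is odd. By Helly's selection theorem, the flows converge pointwise along a subsequence of even $n$, and along a subsequence of odd $n$. The limits are bounded below by $e^{-tB1}$. They satisfy \eqref{eq:flow}, because each vertex has finitely many neighbours. They satisfy \eqref{eq:sub} for finitely supported $f$, and hence for all $f\ge0$. These two flows differ at the root at time $1$.\qed

\section{Proofs of technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:var}}\label{sec:varproof}

Write $J=J_{K,p}$.

(a) If the inequality holds, then $J(z)\le\av{p(z^2-2\Psi(z))}\le0$. Conversely, suppose that $\ex(K,p)=0$, and let $g\ge0$ be bounded. As $\epsilon\to0$,
\[
0\ge\epsilon^{-2}J(\epsilon g)\to\av{pg,K(pg)}-\av{pg^2}.
\]
This is the inequality for $f=pg$, and the general case follows by monotone convergence.

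(b) A maximising sequence has a subsequence $z_n$ converging weakly in $L^2$ to some $z:S\to[0,1]$. Since the $z_n$ are uniformly bounded, they also converge against every $L^1$ function. So $K(pz_n)\to K(pz)$ almost everywhere, and hence in $L^1$. The quadratic term of $J$ therefore converges. As $\Psi$ is convex and continuous, $\av{p\Psi(\cdot)}$ is weakly lower semicontinuous. Thus $z$ is a maximiser.

For any maximiser $z$, put $y=K(pz)$ and $\tilde z=1-e^{-y}$. Pointwise, $\tilde z$ is the unique maximiser of $x\mapsto xy-\Psi(x)$. By convexity, for $\epsilon\in(0,1)$,
\[
0\ge J(z+\epsilon(\tilde z-z))-J(z)\ge2\epsilon\av{p,\,(\tilde z-z)y-\Psi(\tilde z)+\Psi(z)}-\epsilon^2\av{K1}.
\]
Letting $\epsilon\to0$ shows that $z=\tilde z$.

Finally, for any $x:S\to[0,1]$, direct calculation gives
\[
\Psi(z+(1-z)x)=\Psi(z)+(1-z)xy+(1-z)\Psi(x).
\]
Hence $J_{K,p(1-z)}(x)=J(z+(1-z)x)-J(z)\le0$.\qed

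\subsection{Proof of Lemma \ref{lem:lln}}\label{sec:llnproof}

All norms in this proof are those of $L^1(U)$. We first find a deterministic set $\U_0$ of $e^{o(N)}$ functions such that every member of $\U$ is within distance $o(1)$ of $\U_0$, uniformly. The term $t\lambda$ has norm $o(1)$, and $c$ can be rounded. By linearity, it is enough to approximate $K\sigma$ for $K\in\{A,B\}$ and $\sigma\in[0,1]^N$.

Choose $\theta_N\to0$ so slowly that $\epsilon_N/\theta_N\to0$ and $|H|\log(1/\theta_N)=o(N)$. On $H$, let $\hat\sigma$ be $\sigma$ rounded down to a multiple of $\theta_N$. On $U$, let $\hat\sigma(w)$ equal $1/\theta_N$ with probability $\theta_N\sigma(w)$, and zero otherwise, independently. For $v\in U$, the variance of $K\hat\sigma(v)$ is at most $\epsilon_N\deg(v)/\theta_N$, by \eqref{eq:good}. So
\[
\E\nm{K\hat\sigma-K\sigma}_1\le\theta_ND+(\epsilon_ND/\theta_N)^{1/2}=o(1).
\]
By Markov's inequality, some realisation of $\hat\sigma$ has error at most three times this bound, and has at most $3\theta_NN$ non-zero entries in $U$. The number of such vectors is at most
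\[
(1+1/\theta_N)^{|H|}\sum_{j\le3\theta_NN}\binom Nj=e^{o(N)}.
\]
This gives $\U_0$.

Every $f\in\U$ satisfies $|f|\le1+T\lambda+2T\deg$. By \eqref{eq:good} and $\av\lambda\to0$, it is therefore enough to prove the lemma with $f$ replaced by its truncation $f^M$ to $[-M,M]$, for each fixed $M$.

Fix $\theta>0$. Apply Hoeffding's inequality and a union bound over $e^{o(N)}$ events. With probability tending to one, all $f_0,u_0\in\U_0$ satisfy
\[
\big|\av{f_0^M,\chi(u_0)-e^{-u_0^+}}_U\big|\le\theta\qquad\text{and}\qquad\av{\ind\{|X-u_0|\le\theta\}}_U\le3\theta.
\]
On this event, take any $f,u\in\U$, and let $f_0,u_0\in\U_0$ be their approximations. Then
\[
\nm{\chi(u)-\chi(u_0)}_1\le\theta^{-1}\nm{u-u_0}_1+3\theta.
\]
It follows that $|\av{f^M,\chi(u)-e^{-u^+}}_U|\le(1+3M)\theta+o(1)$, uniformly in $f$ and $u$. Since $\theta$ was arbitrary, the proof is complete.\qed

\end{document}
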